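\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Assum}[Theorem]{Assumption}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
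\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\vac}{\hat\varnothing}
\newcommand{\pn}{{}^{p}n}

\begin{document}
\title[Decomposition numbers of cyclotomic Brauer algebras]{Decomposition numbers of the cyclotomic Brauer algebra over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decomposition numbers of the cyclotomic Brauer (Nazarov--Wenzl) algebra over every field and for all parameters. They are values of antispherical $p$-Kazhdan--Lusztig polynomials for a reflection subgroup of the finite or affine Weyl group of type $D_n$, with a parabolic subgroup of type $A$. The parameters need not be integral or admissible, and characteristic two is allowed.
\end{abstract}
\maketitle

\section{Introduction}
In this paper $\kk$ is a field of any characteristic $p\ge0$, including $p=2$.

Our aim is to find the decomposition numbers of the cyclotomic Brauer algebra $B_{k,r}(\bu,\omega)$ of \cite{AMR} over $\kk$. Over $\mathbb C$, and for admissible $\omega$, Rui and Song \cite[Theorem~D]{RS2} expressed them through parabolic Kazhdan--Lusztig polynomials of type $D$, building on \cite{ES,RS1,GR1}. Their theorem assumes a saturation condition in parabolic category $\mathcal O$ and, for even $r$, that $\omega\ne0$. Gao and Rui \cite{GR2} have since obtained the graded decomposition numbers over $\mathbb C$, in terms of $\imath$-canonical bases, when the $u_j$ all lie in $\Z$ or all lie in $\frac12+\Z$. For the analogue for complex BMW algebras at roots of unity, see \cite{GRS}.

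In positive characteristic, formulas in terms of $p$-Kazhdan--Lusztig polynomials are known for cyclotomic Hecke algebras \cite{EL}. They are also known at level one for the Brauer algebras in duality with symplectic groups, by \cite{DT} and \cite{RW2}. At higher level, an $\imath$-quantum categorical action is available for $p\ne2$ \cite{BSW}. We prove a formula for the ungraded decomposition numbers with no hypothesis on the level, the field or the parameters.

Fix $k,r\ge1$ and $\bu\in\kk^k$, and put $\eta=(-1)^k$. As in \cite{RS2}, we begin with the algebra $B_{k,r}(\eta\bu)$ for which $\omega$ is admissible. Its quotient by $\langle e_1\rangle$ is the degenerate cyclotomic Hecke algebra $H_{k,r}(\bu)$ on the generators $\eta s_i,\eta x_i$. Let $\Lambda_{k,r}$ be the set of $k$-partitions of $r,r-2,\dots$. For $\lambda\in\Lambda_{k,r}$, the cell module $C(\lambda)$ is induced from the Specht module of $H_{k,|\lambda|}(\bu)$ in which the box in row $i$ and column $c$ of $\lambda^{(j)}$ has content $u_j+c-i$.

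Write $\lambda\preceq\mu$ if $|\lambda|<|\mu|$, or if $|\lambda|=|\mu|$ and $\mu$ dominates $\lambda$. A simple module has \emph{label} $\mu$, and is denoted $D(\mu)$, if $\mu$ is the greatest $\lambda$ for which it occurs in $C(\lambda)$. This is the cellular labelling of \cite{GR1,RS2}, where the conjugate $\mu'$ is used as the index. Let $\mathcal K_{k,s}$ be the set of labels of the simple $H_{k,s}(\bu)$-modules; these are the conjugates of the Kleshchev multipartitions for $(-u_k,\dots,-u_1)$.

\begin{Assum}\label{assum}
Put $L=2r+3$. Fix a linear form $\varphi$ on $\kk$ over its prime field with $\varphi(1)=1$.
\begin{enumerate}
\item If $p=0$, let $m_j=\varphi(u_j)$, and take any integers $N\ge L+1+\max|m_j|$ and $q_j\ge m_j+N$.
\item If $p>0$, lift $\varphi(u_j)$ to integers $m_j$ with $m_k\ge L$ and $m_j-m_{j+1}\ge2L$. Take a multiple $N\ge L+1+m_1$ of $p$, and put $q_j=m_j+N$.
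\end{enumerate}
\end{Assum}

Let $n=\sum q_j$, and index the coordinates of $\mathbb R^n$ by the pairs $a=(j,i)$ with $1\le i\le q_j$. Let $\Phi=\{\pm\e_a\pm\e_b\mid a\ne b\}$ be the root system of type $D_n$. Regard $\bu$ as the vector with entry $u_j$ at each $(j,i)$, and put
\[
\Phi_\bu=\{\alpha\in\Phi\mid\langle\bu,\alpha\rangle\in\Z1_\kk\}.
\]
Let $W$ be generated by the reflections in the \emph{walls} $\langle\nu,\alpha\rangle=c$, for $\alpha\in\Phi_\bu$ and $c\in p\Z$. It is a product of Weyl groups of types $A$ and $D$, which are finite if $p=0$ and affine if $p>0$.

Choose $\sigma\in(-\frac12,0)^n$ such that $1$ and the $\sigma_a$ are linearly independent over $\mathbb Q$, $\sigma_{j,i}>\sigma_{j,i+1}$, and $\sigma_{j,i}<\sigma_{j',i'}$ for $j<j'$. The alcove (the chamber, if $p=0$) containing $\sigma$ determines Coxeter generators of $W$. For these, $W_I=\mathfrak S_{q_1}\times\dots\times\mathfrak S_{q_k}$ is a standard parabolic subgroup. For a $k$-partition $\lambda$, define
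\[
\hat\lambda_{j,i}=m_j+\lambda^{(j)}_i-i+\tfrac12,
\]
and let $w_\lambda$ be the longest $w\in W$ with $w^{-1}\hat\lambda$ in the closure of that alcove. Put $\pn_{\lambda,\mu}=0$ if $\hat\lambda\notin W\hat\mu$, and otherwise
\begin{equation}\label{pn}
\pn_{\lambda,\mu}=\sum_{w\in W_I}(-1)^{l(w)}\,{}^{p}h_{ww_\lambda,w_\mu}(1).
\end{equation}
Here ${}^ph$ denotes the $p$-Kazhdan--Lusztig polynomials of $W$, which are the ordinary ones if $p=0$. Thus \eqref{pn} is the value at $1$ of a single antispherical $p$-Kazhdan--Lusztig polynomial \cite{RW1}.

\begin{THEOREM}\label{A}
Let $\kk$ be any field, let $\bu\in\kk^k$, and let $\omega$ be $\eta\bu$-admissible.
\begin{enumerate}
\item The simple $B_{k,r}(\eta\bu)$-modules are absolutely simple and are classified by their labels. The set $\bar\Lambda_{k,r}$ of labels is $\bigcup_{f\ge0}\mathcal K_{k,r-2f}$, with $\varnothing$ omitted if $\omega=0$.
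\item $[C(\lambda):D(\mu)]=\pn_{\lambda,\mu}$ for all $\lambda\in\Lambda_{k,r}$ and $\mu\in\bar\Lambda_{k,r}$.
\end{enumerate}
\end{THEOREM}

For $\kk=\mathbb C$ this is the Kazhdan--Lusztig formula of \cite[Theorem~D]{RS2} without its two hypotheses. The saturation condition itself, conjectured in \cite{RS2}, can fail; see Remark~\ref{sat}.

Next let $\omega$ be arbitrary and $r\ge2$. Let $d$ be the degree of the minimal polynomial of $x_1$ acting on $e_1$. Write the cyclotomic parameters as $(-1)^du_1,\dots,(-1)^du_k$, listing the roots of that polynomial first, and put $\bu_d=(u_1,\dots,u_d)$. If $d=0$, the algebra is $H_{k,r}(\bu)$, which is covered by the case $|\lambda|=|\mu|=r$ of Theorem~\ref{A}. We regard a $d$-partition as a $k$-partition by appending empty components, and write $\pn^{(d)}$ for \eqref{pn} formed from $\bu_d$.

\begin{THEOREM}\label{B}
If $d>0$, then
\[
B_{k,r}((-1)^d\bu,\omega)\cong B_{d,r}((-1)^d\bu_d)\times_{H_{d,r}(\bu_d)}H_{k,r}(\bu).
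\]
Its cell modules are those inflated from the two factors. Its simple modules are the $D(\mu)$ with $\mu\in\mathcal K_{k,r}\cup\bar\Lambda_{d,r}$, and
\[
[C(\lambda):D(\mu)]=\begin{cases}\pn_{\lambda,\mu}&\text{if }|\lambda|=|\mu|=r,\\
\pn^{(d)}_{\lambda,\mu}&\text{if $|\lambda|<r$ and $\mu$ is a $d$-partition},\\
0&\text{otherwise.}\end{cases}
\]
\end{THEOREM}

For $p\ne2$, the reduction to admissible parameters used here is due to Goodman \cite{Go}.

The proof of Theorem~\ref{A} has three steps. The first replaces category $\mathcal O$ by Braden--MacPherson sheaves \cite{BM} over a deformation ring, on which the Brauer generators act by explicit formulas. We use Fiebig's Verma flags \cite{F}, the theorem of Fiebig and Williamson \cite{FW}, and reduction to height one primes in the manner of \cite{AJS}. Soergel bimodules play a similar role in \cite{EL,GRS}.

This action has level $2k$, and the second step removes $k$ parameters. In \cite{ES,RS2} the extra parameters are moved far from the others and cut off by an idempotent. In characteristic $p$ they cannot be separated in this way. We instead truncate the translation functor by supports, and show that it still preserves Braden--MacPherson sheaves on the relevant part of the moment graph. A choice of the $q_j$ with a common lower endpoint, as in Assumption~\ref{assum}(2), also appears in \cite{GR2}.

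The third step shows that, after parabolic specialization, every morphism is a combination of Brauer diagrams. One extra deformation variable makes this argument valid for $p=2$.

Section~2 treats the algebra and its generic representations. Sections~3 and~4 carry out the first two steps. Section~5 contains the third step and the proofs of Theorems~\ref{A} and~\ref{B}.

\section{The cyclotomic Brauer algebra and its generic representations}

\subsection{Cyclotomic Brauer algebra}
\begin{Defn}[\cite{AMR}]
The algebra $B_{k,r}(\bu,\omega)$ is generated by the Brauer algebra with loop value $\omega_0$ and generators $s_i,e_i$, together with commuting elements $x_1,\dots,x_r$. The element $x_j$ commutes with $s_i,e_i$ for $j\ne i,i+1$, and
\begin{equation}\label{rel}
\begin{gathered}
s_ix_i-x_{i+1}s_i=e_i-1=x_is_i-s_ix_{i+1},\qquad e_i(x_i+x_{i+1})=0=(x_i+x_{i+1})e_i,\\
e_1x_1^ae_1=\omega_ae_1\quad(a\ge0),\qquad \textstyle\prod_{j=1}^k(x_1-u_j)=0.
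\end{gathered}
\end{equation}
The sequence $\omega$ is \emph{$\bu$-admissible}, and is then dropped from the notation, if
\begin{equation}\label{adm}
\sum_{a\ge0}\omega_aZ^{-a}+Z-\frac12=\Big(Z-\frac{(-1)^k}2\Big)\prod_{j=1}^k\frac{Z+u_j}{Z-u_j}.
\end{equation}
\end{Defn}
Equation \eqref{adm} expresses $\omega_a$ as an integer polynomial in $\bu$, so it makes sense for $p=2$.

We also use the cyclotomic Brauer category \cite{RS1}. It has objects $0,1,2,\dots$ and is generated by dots $x_i$, crossings $s_i$, cups $\cup_i$ and caps $\cap_i$, with $e_i=\cup_i\cap_i$. Generators in disjoint positions commute, and the Brauer relations \cite{LZ} hold:
\begin{equation}\label{br}
\begin{gathered}
s_i^2=1,\quad s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\quad s_i\cup_i=\cup_i,\quad\cap_is_i=\cap_i,\\
\cap_i\cup_{i\pm1}=1,\qquad s_i\cup_{i+1}=s_{i+1}\cup_i.
\end{gathered}
\end{equation}
So do the relations \eqref{rel}, with the second and third in the forms $\cap_i(x_i+x_{i+1})=0=(x_i+x_{i+1})\cup_i$ and $\cap_1x_1^a\cup_1=\omega_a$. A \emph{normal monomial} is a Brauer diagram with fewer than $k$ dots at one chosen end of each strand. We recall a standard argument, to show that it involves no division by $2$.

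\begin{Lemma}\label{span}
Over any commutative ring, normal monomials span $B_{k,r}(\bu,\omega)$ and the morphism spaces of the category. Those with a cup span $\langle e_1\rangle$. This remains true if $x_i+x_{i+1}$ acts on cups and caps by an arbitrary fixed scalar.
\end{Lemma}
\begin{proof}
Work modulo words with fewer dots. A dot then slides along a strand up to sign, and $x_i^a\equiv w^{-1}x_1^aw$ for any permutation $w$ taking $i$ to $1$. Hence $k$ dots on a strand give zero. A loop with $a>0$ dots also gives zero, since a permutation moves it to positions $1,2$. Now induct on the number of dots. No step turns a word containing some $e_i$ into a word containing none.
\end{proof}

\subsection{A rational seminormal form}
Let $O=\kk$ if $p=0$. If $p>0$, let $O$ be a complete discrete valuation ring with uniformizer $p$ and residue field $\kk$. Lift $u_j$ to $\dot u_j\in O$, and put
\[
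R=O[[z,t_1,\dots,t_k]],\qquad K=\operatorname{Frac}R,\qquad\tilde u_j=\dot u_j+t_j+z/2.
\]
For a point $y$ with $n$ coordinates and a \emph{step} $\e=\pm\e_a$, define
\[
X_\e(y)=\langle y,\e\rangle+\tfrac12,\qquad g_\e(y)=\prod_{b\ne a}(y_a^2-y_b^2),\qquad\chi_y(Z)=\prod_\e(Z-X_\e(y)).
\]
We call $X_\e$ the \emph{content} of the step. Since $X_\e+X_{-\e}=1$, we have
\begin{equation}\label{chi}
\chi_y'(X_\e)=(2X_\e-1)g_\e(y),\qquad\chi_y(-X_\e)=2X_\e\,g_\e(y+\e).
\end{equation}
Write $(y,\e,\e')$ for the path $y\to y+\e\to y+\e+\e'$. On functions of paths, let $X_i$ be multiplication by the content of the $i$th step. Given a polynomial $\pi$, define
\begin{equation}\label{ops}
\begin{gathered}
(\cup f)(y,\e,\e')=\delta_{\e',-\e}\,\pi(X_\e)g_\e(y+\e)f(y),\qquad
(\cap f)(y)=\sum_\e\frac{f(y,\e,-\e)}{\pi(-X_\e)g_\e(y)},\\
(Tf)(y,\e,\e')=f(y,\e',\e)+\frac{f(y,\e,\e')-f(y,\e',\e)}{X_2-X_1}\qquad(\e'\ne-\e),\\
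(Tf)(y,\e,-\e)=\sum_{\e'}\frac{E_{\e\e'}-\delta_{\e\e'}}{X_\e+X_{\e'}}f(y,\e',-\e'),
\qquad E_{\e\e'}=\frac{\pi(X_\e)g_\e(y+\e)}{\pi(-X_{\e'})g_{\e'}(y)}.
\end{gathered}
\end{equation}
These are the seminormal formulas of \cite{Na,AMR}, rescaled to avoid square roots.

In this section we identify a $k$-partition $\lambda$ with the point $y_{j,i}=\tilde u_j+\lambda^{(j)}_i-i+\frac12$, and take
\[
\pi(Z)=\textstyle\prod_j(Z-v_j),\qquad v_j=q_j-\tilde u_j.
\]
Thus $v_j$ is the content of the step $-\e_{b_j}$, where $b_j=(j,q_j)$. A step is \emph{allowed} if it adds or removes a box. For $s\le L$, let $V_s(\lambda)$ be the space of $K$-valued functions on allowed paths of length $s$ from $\varnothing$ to $\lambda$. We apply \eqref{ops} at positions $i,i+1$, omitting every path that is not allowed.

\begin{Prop}\label{semi}
The operators $\eta X_i$, $\eta T_i$, $\cup_i$, $\cap_i$ satisfy the relations of the cyclotomic Brauer category with parameters $\eta\tilde u_j$ and admissible $\omega$.
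\end{Prop}
\begin{proof}
Distinct steps allowed at $\lambda$ have distinct contents, and $X_\e+X_{\e'}\ne0$ for any two of them, equal or not. Hence contents separate paths. All coefficients of $\cup$ and $\cap$ are nonzero. The cyclotomic relation, the rules for moving dots, and $\cap_i\cup_{i\pm1}=1$ are immediate from \eqref{ops}.

The steps not allowed at $\lambda$ are the $-\e_{b_j}$, together with pairs of steps having opposite contents. The number of allowed steps is congruent to $k$ modulo $2$. Taking residues by means of \eqref{chi}, we obtain
\begin{equation}\label{G}
\frac{(2Z-1)\chi(-Z)\pi(Z)}{2Z\chi(Z)\pi(-Z)}
=\eta\Big(1-\frac1{2Z}\Big)\prod_{\e}\frac{Z+X_\e}{Z-X_\e}
=\eta-\frac1{2Z}+\sum_{\e}\frac{E_{\e\e}}{Z-X_\e},
\end{equation}
where $\e$ runs over the allowed steps. For $\lambda=\varnothing$ this gives \eqref{adm}. At $Z=-X_\e$ it gives $T\cup=\eta\cup$ and $\cap T=\eta\cap$.

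Write $s_i=\eta T_i$. It follows that $s_1^2$ commutes with the dots, so it is diagonal. It fixes $\cup$, so it is $1$ on the paths $(y,\e,-\e)$. On the other paths, $s_1^2=1$ is the usual check for Young's seminormal form.

Next put $D=T_1\cup_2-T_2\cup_1$. The relations already proved give $X_2D=DX_1$. So the only possible entries of $D$ lead from a step $\e$ to a path $(\e',\e,-\e')$ with $\e'\ne\pm\e$. With $X=X_\e$ and $X'=X_{\e'}$, such an entry is $\pi(X')$ times
\[
\Big(1-\frac1{X-X'}\Big)g_{\e'}(y+\e+\e')-\Big(1+\frac1{X+X'}\Big)g_{\e'}(y+\e').
\]
It vanishes, because the ratio of the two values of $g_{\e'}$ is $\frac{(X'-X)(X'+X+1)}{(X'-X+1)(X'+X)}$. Rotating this relation gives $\cap_2s_1=\cap_1s_2$.

Finally put $D=s_1s_2s_1-s_2s_1s_2$. On paths with no two opposite steps, $D=0$ by Young's seminormal form for skew shapes. The relations above show that $D$ kills $\cup_1$, $\cup_2$ and $s_1\cup_2$, and that
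\[
\eta(DX_1-X_3D)=s_1e_2s_1-s_2e_1s_2+s_1s_2e_1-e_2s_1s_2=0.
\]
Likewise $DX_3=X_1D$, and hence $DX_2=X_2D$. The images of those three maps generate all remaining paths under the dots. Thus $D=0$.
\end{proof}

Replacing $q_j$ by $q_j+1$ conjugates \eqref{ops} by the product of $X_i^2-(v_j+1)^2$ over the steps that add a box. Hence the bound on the length of paths does not restrict the use of consequences of the relations.

Let $\cB(a,b)\subset\bigoplus_\lambda\Hom_K(V_a(\lambda),V_b(\lambda))$ be the $R$-span of the composites of $T_i,\cup_i,\cap_i$ and the shifted dots $X_i-z/2$. The bubbles $\cap_1(X_1-z/2)^c\cup_1$ lie in $R$. This follows from \eqref{G}, since $2Z$ divides $\prod(\tilde u_j+Z)-\prod(\tilde u_j-Z)$ in $R[Z-z/2]$.

\begin{Lemma}\label{basis}
\begin{enumerate}
\item The normal monomials are an $R$-basis of $\cB(a,b)$, and $\cB(r,r)\otimes_R\kk\cong B_{k,r}(\eta\bu)$.
\item For $a\le b$, an element of $\cB(a,b)$ kills all $V_a(\lambda)$ with $|\lambda|=a$ if and only if it lies in the span $\mathcal J$ of the normal monomials with a cap. These monomials factor through the object $a-2$.
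\end{enumerate}
\end{Lemma}
\begin{proof}
Any two allowed paths with the same length and end are connected by changing one vertex at a time. Each such change is a nonzero entry of some $T_i$ or $\cup_i\cap_i$. As contents separate paths, $\cB(a,b)$ spans $\bigoplus_\lambda\Hom_K(V_a(\lambda),V_b(\lambda))$ over $K$. By \cite[\S5]{AMR},
\[
\dim V_b(\lambda)=k^f\tbinom b{2f}(2f-1)!!\,\dim V_{|\lambda|}(\lambda),\qquad b=|\lambda|+2f.
\]
So the dimension of that space equals the number of normal monomials, and (1) follows from Lemma~\ref{span}. The isomorphism sends $\eta T_i$ to $s_i$ and $\eta(X_i-z/2)$ to $x_i$. In (2), $\mathcal J$ is a direct summand of $\cB(a,b)$ contained in the kernel, and the same formula shows that their ranks agree.
\end{proof}

Thus $\cB(s,s)/\mathcal J$ is a degenerate cyclotomic Hecke algebra over $R$, and $\cB(s,r)/\mathcal J$ is a free right module over it. Tensoring the latter with the Specht module of a $k$-partition $\lambda$ of $s$ gives an $R$-free module $C_R(\lambda)$ with
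\begin{equation}\label{cell}
C_R(\lambda)\otimes K=V_r(\lambda),\qquad C_R(\lambda)\otimes\kk=C(\lambda).
\end{equation}
This is the usual construction of the cell modules, and we take it as their definition when $p=2$. Only \eqref{cell} will be used.

\section{Moment graphs and translation functors of type $D_n$}

\subsection{Lattices}
Let $S=O[[z,t_a]]$, with one variable $t_a$ for each coordinate. Let $\fm$ be its maximal ideal and $Q$ its fraction field. Let $\fP$ be the kernel of the map $S\to R$, $t_{j,i}\mapsto t_j$. Put
\[
\X=\{\nu\mid\nu_{j,i}\in m_j+\tfrac12+\Z\},\qquad y_{j,i}(\nu)=\dot u_j+t_{j,i}+z/2+\nu_{j,i}-m_j.
\]
Let $\beta=\langle\,\cdot\,,\alpha\rangle-c$, with $\alpha\in\Phi$, be an affine function taking integer values on $\X$. Then
\[
\ell_\beta=\langle y(\nu),\alpha\rangle-\beta(\nu)\in S
\]
is independent of $\nu$ and linear in $\beta$, and $y(s_\beta\nu)\equiv s_\alpha y(\nu)$ modulo $\ell_\beta$. Applying $\varphi$ shows that $\ell_\beta\in\fm$ if and only if $\beta$ defines a wall of $W$. In that case we call $\ell_\beta$ a \emph{label}. The labels of distinct walls are non-associate primes, and none divides a nonzero integer.

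For each wall, join $\nu$ to $s_\beta\nu\ne\nu$ by an edge with label $\ell_\beta$. The lower end of the edge is the one on the same side of the wall as $\sigma$. The edges generate the Bruhat order $\le$ on $\X$. Upper sets are called \emph{open}, and lower sets \emph{closed}. The letter $\fq$ always denotes a height one prime of $S$.

A \emph{lattice} is a finitely generated reflexive $S$-module $A$ with a grading $A\otimes Q=\bigoplus_{\nu\in\X}A^\nu_Q$, subject to one condition: each $A_\fq$ is stable under all functions $f\colon\X\to S_\fq$ such that $f(\nu)\equiv f(s_\beta\nu)\pmod\fq$ whenever $\ell_\beta\in\fq$. Morphisms are graded $S$-linear maps. By reflexivity, a graded map over $Q$ is a morphism as soon as it is one at every $\fq$.

For $\Omega\subset\X$, let $A^\Omega$ be the projection of $A$ to the components in $\Omega$, and let $A_\Omega$ be the submodule supported in $\Omega$. Put $A^{[\nu]}=\ker(A^{\ge\nu}\to A^{>\nu})\subset A^\nu$. Let $S_\nu$ be the rank one lattice at $\nu$. Consider the following conditions.
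\begin{enumerate}
\item[(B1)] $A^\Omega$ is free for every open $\Omega$. We then call $A$ \emph{flagged}.
\item[(B2)] Every stalk $A^\nu$ is free.
\item[(B3)] If $\nu$ is the upper end of an edge with label $\ell$, then the elements of $A_{(\ell)}$ supported at $\nu$ form $\ell A^\nu_{(\ell)}$.
\end{enumerate}
If $A$ is flagged, then so are $A^\Omega$ for $\Omega$ open and $A_Y$ for $Y$ closed.

\subsection{Braden--MacPherson lattices}
Each $W$-orbit in $\X$ is the moment graph of a Kac--Moody partial flag variety. Take the torus whose character group is the root lattice, and take coefficients $\Z_p$, or $\mathbb Q$ if $p=0$. Positive real roots are primitive and pairwise non-proportional, so the GKM condition holds. We use the following published results; see \cite[\S\S4--7]{FW}, \cite[\S4.1]{JMW} and \cite[Part~III]{RW1}.
\begin{itemize}
\item The moment graph sheaf of an indecomposable parity sheaf is the Braden--MacPherson sheaf. Its sections over an open set are the equivariant cohomology of the parity sheaf there, and form a free module.
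\item Its stalk ranks are the numbers ${}^ph_{x,w}(1)$, where $w$ is the longest element of the coset indexing the sheaf. They are invariant under $x\mapsto sx$ if $s$ is simple and $sw<w$.
\item Direct and inverse images along projections of partial flag varieties preserve parity complexes.
\end{itemize}
For $\xi\in\X$, let $B(\xi)$ be the module of global sections of the sheaf indexed by $\xi$, with scalars extended to $S$ along $\beta\mapsto\ell_\beta$. The modules of sections over open sets are free, their restriction maps are surjective, and the labels are nonzero in $S$. Hence forming $B(\xi)^\Omega$, $B(\xi)^\nu$ and $B(\xi)^{[\nu]}$ commutes with this base change. A prime $\fq$ contains the label of at most one wall. The defining properties of the Braden--MacPherson sheaf therefore show that $B(\xi)$ is a lattice satisfying (B1)--(B3). It is supported in $\{\le\xi\}$, and
\begin{equation}\label{min}
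B(\xi)^\xi=S,\qquad B(\xi)^{[\nu]}\subset\fm B(\xi)^\nu\quad(\nu\ne\xi).
\end{equation}
Let $\cS$ be the category of finite direct sums of the $B(\xi)$. A morphism $A'\to A$ is an \emph{$\cS$-epimorphism} if every morphism from an object of $\cS$ to $A$ lifts through it. It is a \emph{cover} if moreover $A'\in\cS$.

\begin{Lemma}\label{lift}
Let $M$ satisfy \textup{(B1)--(B3)}, and let $A$ be flagged.
\begin{enumerate}
\item For $\Omega$ open, every morphism $M^\Omega\to A^\Omega$ lifts to a morphism $M\to A$.
\item There is a cover $\bigoplus_\nu B(\nu)\otimes A^{[\nu]}\to A$. For $Y$ closed, it maps the sum of the terms with $\nu\in Y$ onto $A_Y$.
\item The ring $\End B(\xi)$ is local, and $M\in\cS$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may work in a finite closed set containing the supports.

(1) It suffices to extend a morphism $f$ from $\Omega$ to an open set $\Omega\cup\{\nu\}$. Let $M^\circ\subset M^\Omega$ and $A^\circ\subset A^\Omega$ consist of the elements that extend by zero at $\nu$. The module $A^\circ$ is reflexive, and (B3) gives $f(M^\circ)\subset A^\circ_\fq$ for every $\fq$. So $f$ induces a map $M^\Omega/M^\circ\to A^\Omega/A^\circ$. These modules are quotients of $M^\nu$ and $A^\nu$. By (B2) the induced map lifts to $M^\nu\to A^\nu$, and this lift extends $f$.

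(2) Use (1) to lift the maps $S_\nu\otimes A^{[\nu]}\to A^{\ge\nu}$. If $\nu$ is maximal in the support of a morphism $f\colon M\to A$, then $f(M^\nu)\subset A^{[\nu]}$. By (1) we can cancel this component with a morphism factoring through $B(\nu)\otimes A^{[\nu]}$, and continue downwards. Elements of $A_Y$ are treated in the same way.

(3) Suppose that an endomorphism of $B(\xi)$ is a unit at $\xi$. By \eqref{min}, descending induction and Nakayama's lemma, it is bijective on every stalk. Its determinant is then a unit, so it is invertible. Now let $\xi$ be maximal in $\supp M$. Lifting maps $S_\xi\to M^\xi\to S_\xi$ with composite $1$ shows that $B(\xi)$ is a summand of $M$. Induct on the rank.
\end{proof}

We also need all this over $S_\fa$, where $\fa\supset\fP$ is a prime and $S/\fa$ has characteristic zero. The walls with label in $\fa$ generate a finite reflection group $W_\fa$, and $W_\fP=W_I$. Write $\le_\fa$, $B_\fa(\xi)$ and $\cS_\fa$ for the corresponding order, lattices and category. The proof of Lemma~\ref{lift} still applies when the order is refined to $\le$. Consequently, localization sends $\cS$ to $\cS_\fa$, and $B_\fa(\xi)$ is a summand of $B(\xi)_\fa$. Moreover, if $A$ is flagged, then $A_\fa$ has a cover by copies of the $B_\fa(\nu)$ with $\nu\in\supp A$.

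\subsection{The translation functor}
For a lattice $A$, put $(\theta A)^{\nu'}_Q=\bigoplus_{\nu+\e=\nu'}A^\nu_Q$. There is one term for each step $e=(\nu,\e)$, and we give that step the content $X_\e(y(\nu))$. We define the lattice $\theta A$ by its localizations. If $\fq$ contains no label, then $(\theta A)_\fq=\bigoplus_eA^\nu_\fq$. If $\fq=(\ell_\beta)$ and $s=s_\beta$, it is the sum over the orbits $\{e,se\}$ of
\begin{equation}\label{loc}
\begin{cases}
A^\nu_\fq&\text{if }se=e,\\
\{(m,m')\in A^\nu_\fq\oplus A^\nu_\fq\mid m\equiv m'\bmod\ell_\beta\}&\text{if }s\nu=\nu,\ se\ne e,\\
A^{\{\nu,s\nu\}}_\fq&\text{if }s\nu\ne\nu.
\end{cases}
\end{equation}
The steps $e$ and $se$ have congruent contents modulo $\fq$. Two distinct steps from $\nu$ have congruent contents only in the second case. By the Chinese remainder theorem, \eqref{loc} is therefore equivalent to
\begin{equation}\label{poly}
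(\theta A)_\fq=S_\fq[X]\,\iota(A_\fq),
\end{equation}
where $\iota$ copies the $\nu$-component to every step from $\nu$.

\begin{Prop}\label{theta}
\begin{enumerate}
\item The functor $\theta$ preserves $\cS$.
\item The operator $X-z/2$, and the operators $T^1,\cup^1,\cap^1$ given by \eqref{ops} with $\pi=1$ on all paths in $\X$, are natural transformations between powers of $\theta$. In particular, $\theta$ is self-adjoint.
\item If $A$ is flagged, so is $\theta A$. For $Y$ closed and $\Omega$ open, the following sequence is exact:
\[
0\to(\theta(A_Y))^\Omega\to(\theta A)^\Omega\to(\theta(A^{\X\setminus Y}))^\Omega\to0.
\]
\end{enumerate}
\end{Prop}
\begin{proof}
(1) No wall strictly separates the ends of a step. Hence each $W$-orbit of steps is the moment graph of a partial flag variety, and the source and target maps $\rho_0,\rho_1$ come from projections of such varieties. The equivariant cohomology of the inverse image of a parity sheaf under $\rho_0$ is free, and its localizations are \eqref{loc}. Indeed, the three cases are an isolated vertex, an edge contracted by $\rho_0$, and an edge mapped isomorphically. Grading by targets corresponds to direct image under $\rho_1$.

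(2) Suppose that $\fq$ contains no label. All denominators in \eqref{ops} are then units, except possibly $2X_\e$ in the diagonal entry of $T^1$. That entry is integral, because $2X_\e$ divides $g_\e(y+\e)-g_\e(y)$ in $S$.

Now let $\fq$ be generated by a label. Then $2$ and all $2X_\e-1$ are units in $S_\fq$, and symmetric polynomials in the $y_a^2$ act on every localized lattice. The sum $\sum_\e X_\e^c/g_\e$ is such a polynomial, so \eqref{poly} shows that $\cap^1$ is integral. Let $\chi$ be formed at the middle vertex of a two-step path. By \eqref{chi},
\[
\cup^1=\frac1{2X_2-1}\cdot\frac{\chi(X_2)-\chi(-X_1)}{X_2+X_1}\,\iota\iota,
\]
where the divided difference is read as a polynomial. Hence $\cup^1$ is integral. Lagrange interpolation gives
\[
\sum_{\e'}\frac{E_{\e\e'}}{X_\e+X_{\e'}}=g_\e(y+\e)\,\frac{2X_\e+1}{\chi_y(-X_\e)}=1+\frac1{2X_\e},
\]
so $T^1\iota\iota=\iota\iota$. Also $T^1$ commutes with $X_1+X_2$, and $T^1X_1-X_2T^1=\cup^1\cap^1-1$. By \eqref{poly}, $T^1$ is integral. The identities $\cap^1_i\cup^1_{i\pm1}=1$ are immediate.

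(3) The sequence $0\to\theta(A_Y)\to\theta A\to\theta(A^{\X\setminus Y})$ is exact by \eqref{loc}. Its last map is an $\cS$-epimorphism, by adjunction and Lemma~\ref{lift}(1). Suppose that its last term is flagged. By Lemma~\ref{lift}(2), the last map is then surjective on the submodules supported in any closed set. The snake lemma gives the asserted sequence. In particular, $\theta A$ is flagged when both outer terms are.

By induction on the support, it remains to treat $A=S_\nu=B(\nu)^{\ge\nu}$. Its inverse image under $\rho_0$ is the projection of the inverse image of $B(\nu)$ to the open set $\rho_0^{-1}\{\ge\nu\}$, so it is flagged. Since $\rho_1$ preserves the order, $\theta S_\nu$ is flagged.
\end{proof}

\subsection{Parabolic specialization}
Let $\X^+\subset\X$ consist of the weights that decrease strictly within each of the $k$ blocks. Let $A$ be a lattice with $A_\fP\in\cS_\fP$; this property is preserved by $\theta$. For $\nu\in\X^+$, let $\Psi_\nu(A)$ be the image in $A^\nu\otimes_SK$ of the elements of $A_\fP$ supported at $\nu$. It depends only on $A^{\ge\nu}$. For a morphism $f$, the map $\Psi_\nu(f)$ depends only on the $\nu$-component of $f$. We write $\Psi_\lambda$ for $\Psi_{\hat\lambda}$.

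\begin{Lemma}\label{psi}
\begin{enumerate}
\item $\dim\Psi_\nu(A)=\sum_{w\in W_I}(-1)^{l(w)}\rk A^{w\nu}$. In particular, $\dim\Psi_\lambda(B(\hat\mu))=\pn_{\lambda,\mu}$.
\item If $\Psi_\nu(B(\xi))\ne0$, then $\xi\in\X^+$ and $\nu\le\xi$. The same holds for $B_\fa(\xi)$ and $\le_\fa$.
\item There is a natural isomorphism $\Psi_{\nu'}(\theta A)\cong\bigoplus\Psi_\nu(A)$, summed over the neighbours $\nu\in\X^+$ of $\nu'$. Under it, $X,T^1,\cup^1,\cap^1$ act by their matrices, restricted to paths in $\X^+$ and reduced modulo $\fP$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A weight $\nu\in\X^+$ is minimal in its $W_I$-orbit, so $B_\fP(\nu)$ has rank one. For $\xi\ne\nu$ we have $\Psi_\nu(B_\fP(\xi))=0$ by \eqref{min}. If $\xi\notin\X^+$, then $s\xi\le\xi$ for a simple reflection $s\in W_I$. The stalk ranks are then $s$-invariant, and all the alternating sums vanish. This proves (1) and (2).

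For (3), send an element supported at $\nu$ to the same element placed on the step $\nu\to\nu'$. It suffices to check the claim on $B_\fP(\xi)$. A neighbour of a weight in $\X^+$ either lies in $\X^+$ or is fixed by a reflection of $W_I$. So if $\xi\notin\X^+$, both sides vanish by (1). If $\xi\in\X^+$, then $\theta B_\fP(\xi)$ is the sum of the rank one lattices at the neighbours in $\X^+$ and a lattice supported on singular orbits. This gives the isomorphism, and applying it twice gives the statement about matrices.
\end{proof}

\section{Truncation from level $2k$ to level $k$}

\subsection{Some sets of weights}
If $p>0$, let $\Sigma$ be the set of $\nu\in\X$ with $|\nu_a|<N$ for all $a$. If $p=0$, let $\Sigma$ be the set of $\nu$ for which the multiset of those $|\nu_a|$ exceeding $N-1$ is the same as for $\vac$. Put $F_c(\nu)=\sum_a\max(|\nu_a-\sigma_a|-c,0)$, and define
\begin{gather*}
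Y=\{\nu\in\Sigma\mid F_c(\nu)\le F_c(\vac)\text{ for all }c\ge N-1\},\\
U=\{\nu\in\Sigma\mid F_c(\nu)=F_c(\vac)\text{ for all }c\ge N-1\},\qquad\Omega_0=U\cup(\X\setminus Y).
\end{gather*}

\begin{Lemma}\label{order}
\begin{enumerate}
\item The sets $\Sigma$ and $Y$ are closed, $\Omega_0$ is open, and $\Sigma$ is $W_I$-stable.
\item We have $\hat\lambda\in U$ for $|\lambda|\le L$, and $\nu_{b_j}=\vac_{b_j}$ for all $\nu\in U$. If $p>0$, then $U$ is defined by $\nu_{b_j}=\frac12-N$ for all $j$ and $|\nu_a|<N-1$ for all other $a$.
\item If $|\lambda|,|\mu|\le L$ and $\hat\lambda\le\hat\mu$, then $\lambda\preceq\mu$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $s_\beta\nu<\nu$, then $s_\beta\nu-\sigma$ lies on the segment from $\nu-\sigma$ to $s_\alpha(\nu-\sigma)$. So every convex $W(D_n)$-invariant function of $\nu-\sigma$ is monotone for $\le$. The same holds with $0$ in place of $\sigma$. This gives (1). The functions $F_c$ with $c\ge N-1$ determine the multiset of those $|\nu_a-\sigma_a|$ exceeding $N-1$. By the choice of $\sigma$, each of these numbers determines $a$ and $\nu_a$. This gives (2).

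For (3), first let $p>0$. The coordinates $(j,i)$ with $i>L$ agree in $\hat\lambda$ and $\hat\mu$. The others are positive, and decrease in the lexicographic order of $(j,i)$. Monotonicity of $\sum_a\max(|\nu_a|-c,0)$ for all $c\ge0$ gives weak majorization of these two sequences, and hence $\lambda\preceq\mu$.

Now let $p=0$. Going down an edge strictly lowers $\sum\nu_a$, unless the edge is a transposition. A descending transposition between two blocks moves the larger entry to the later block. So it cannot increase the sum of all entries in the blocks before $j$ and the $i$ largest entries in block $j$. Again $\lambda\preceq\mu$.
\end{proof}

\subsection{The truncated functor}
Put $\bar\theta A=(\theta A)_\Sigma$. This functor preserves flagged lattices. By adjunction and Lemma~\ref{lift}(2), it also preserves $\cS$-epimorphisms onto flagged lattices. Over $S_\fP$ it is a direct summand of $\theta$. We lift $v_j$ to the content of the step $(\vac,-\e_{b_j})$, and lift $\pi$ accordingly. Then $\pi(X)\in S[X-z/2]$.

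\begin{Prop}\label{trunc}
Let $M,M',M''\in\cS$ be supported in $Y$.
\begin{enumerate}
\item There is a cover $M^\sharp\to\bar\theta M$ which is an isomorphism over $\Omega_0$.
\item For any $g\colon M'\to\theta M$ and $h\colon\theta M\to M''$, some morphism $M'\to M''$ has the same components on $U$ as $h\,\pi(X)^{-1}g$.
\item Suppose that the components on $U$ of $f\colon M'\to\theta\theta M$ vanish on all paths with middle vertex outside $\Sigma$. Then some morphism $M'\to\theta\bar\theta M$ has the same components on $U$ as $f$.
\end{enumerate}
\end{Prop}
\begin{proof}
For (3), Proposition~\ref{theta}(3) shows that $f^{\Omega_0}$ takes values in $(\theta\bar\theta M)^{\Omega_0}$. Now apply Lemma~\ref{lift}(1).

If $p=0$, then $\Sigma$ is a union of orbits, so $\bar\theta M$ is a summand of $\theta M$. A step within $\Sigma$ has $|\langle\nu,\e\rangle+\frac12|<N\le q_j-m_j$. Applying $\varphi$ shows that $\pi(X)$ is invertible on $\bar\theta M$. This proves (1) and (2) for $p=0$.

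Let $p>0$. Call a step \emph{special} if $\langle\nu,\e\rangle+\frac12\in p\Z$. This property is $W$-invariant, so $\theta=\theta_0\oplus\theta_1$, where $\theta_0$ collects the special steps. Every step leaving $\Sigma$ is special. Thus $\theta_1M\in\cS$ is supported in $\Sigma$, and applying $\varphi$ shows that $\pi(X)$ is invertible on it. It remains to treat $A=(\theta_0M)_\Sigma$.

A special step does not cross $\pm(N-1)$. Within $\Sigma$ it therefore changes no $F_c$ with $c\ge N-1$. So $A$ is supported in $Y$, and a special step within $\Sigma$ starts in $U$ if and only if it ends in $U$.

Deleting the coordinates $b_1,\dots,b_k$ identifies the labelled graph $U$ with the closed subset $\{|\nu_a|<N-1\}$ of the analogous graph on $n-k$ coordinates. Let $\theta_0'$ be the functor of special steps for that graph, over the same ring $S$. By Lemma~\ref{lift}(3) and Proposition~\ref{theta}(1) for that graph, $\theta'_0(M^U)$ satisfies (B1)--(B3) there. It is supported in $U$. We claim that for all $\fq$,
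\begin{equation}\label{key}
(\theta_0M)^U_\fq=\theta'_0(M^U)_\fq,\qquad A^U_\fq=\pi(X)\,\theta'_0(M^U)_\fq .
\end{equation}

Let $e=(\nu,\e)$ be a special step in $U$. On $e$, the factor $X-v_j$ equals $\ell_\gamma$, where $\gamma$ has linear part $\e+\e_{b_j}$ and vanishes at $\nu$. Suppose that $\fq$ contains no label involving a coordinate $b_j$. Then $\pi(X)$ is a unit, and the three lattices have the same local description. So let $\fq=(\ell_\beta)$, where $\beta$ involves some $b_j$, and put $s=s_\beta$. The summand of $\theta'_0(M^U)_\fq$ at $e$ is $M^\nu_\fq$. In each case of \eqref{loc}, the projection to $e$ is also $M^\nu_\fq$. This proves the first equality. For the second, there are three cases.
\begin{itemize}
\item If $se=e$, then $A^U_\fq$ has the summand $M^\nu_\fq$ at $e$.
\item If $s\nu=\nu$ and $se\ne e$, then $se=(\nu,-\e_{b_j})$, because $se$ is special. This step leaves $\Sigma$, so the summand of $A^U_\fq$ at $e$ is $\ell_\beta M^\nu_\fq$. This is the only case in which $\pi(X)$ is not a unit at $e$, and its valuation is then one.
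\item If $s\nu\ne\nu$, then $s\nu\notin U$. Either $s\nu\notin\supp M$, or $s\nu\in Y\setminus U$. In the latter case $s\nu<\nu$, so $s(\nu+\e)\le\nu+\e$ and $se$ stays in $\Sigma$. Either way $A_\fq$ contains the whole summand \eqref{loc}, whose projection to $e$ is $M^\nu_\fq$.
\end{itemize}
This proves \eqref{key}.

By reflexivity, $A^U\cong\theta'_0(M^U)$. The proof of Lemma~\ref{lift}(3), applied within $\Omega_0$, shows that $A^U$ is a sum of lattices $B(\xi)^U$ with $\xi\in U$. Lift this isomorphism to a morphism from the sum of those $B(\xi)$ to $A$, and add a cover of $A_{Y\setminus U}$. The result is a cover of $A$ which is an isomorphism over $\Omega_0$. This proves (1).

In (2), the $\theta_0$-part of $g$ takes values in $A$. By \eqref{key}, $h\pi(X)^{-1}g$ maps $M'^U$ into $M''^U_\fq$ for every $\fq$. It is therefore a morphism over $\Omega_0$, and Lemma~\ref{lift}(1) lifts it.
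\end{proof}

\subsection{The action of the Brauer category}
Put $A_s=\bar\theta^sS_{\vac}$. For $|\lambda|\le L$, a neighbour of $\hat\lambda$ in $\X^+$ is either obtained by adding or removing a box, or is some $\hat\lambda-\e_{b_j}\notin\Sigma$. By Lemma~\ref{psi}(3), for $s\le L$ we have $\Psi_\lambda(A_s)=V_s(\lambda)$, and $\Psi_\nu(A_s)=0$ for all other $\nu\in\X^+$. Call a lattice \emph{visible} if $\Psi_\lambda$ is nonzero on it for some $\lambda$ with $|\lambda|<L$. The next result takes the place of the saturation condition.

\begin{Prop}\label{Ms}
For $s\le2r+1$ there is a direct sum $M_s$ of lattices $B(\hat\mu)$ with $|\mu|\le s$, with the following properties.
\begin{enumerate}
\item $\Psi_\lambda(M_s)=V_s(\lambda)$ for $|\lambda|\le L$.
\item $M_0=B(\vac)$, and $M_{s+1}$ is the sum of the visible indecomposable summands of $M_s^\sharp$.
\item Every visible indecomposable summand of $(M_s)_\fa$ is some $B_\fa(\hat\mu)$ with $|\mu|\le s$.
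\end{enumerate}
\end{Prop}
\begin{proof}
Call $M\in\cS$ a \emph{model} of $A_s$ if there is an $\cS$-epimorphism $(c,c')\colon M\oplus A'\to A_s$ such that $A'_\fP\in\cS_\fP$, all $\Psi_\nu(c')$ vanish, and $\Psi_\lambda(c)$ is bijective for $|\lambda|<L$.

We first show that (3) holds for any model $M$, over $S_\fa$ and also over $S$. Take a cover $M'\to(A_s)_\fa$ whose summands are indexed by $\supp A_s$. Lift $c$ to a morphism $a\colon M_\fa\to M'$, and lift the cover to $(b,b')\colon M'\to M_\fa\oplus A'_\fa$. Then $\Psi_\lambda(ba)=1$ for $|\lambda|<L$. On a visible summand $B_\fa(\xi)$ of $M_\fa$, the diagonal entry of $1-ba$ is therefore not invertible. By locality, the diagonal entry of $ba$ is invertible. So $B_\fa(\xi)$ is a summand of $M'$, and $\xi$ is the end of a path of length $s$ in $\Sigma$ from $\vac$. Thus $\xi_{b_j}\ge\vac_{b_j}$ for all $j$. Since $\xi\in\X^+$ by Lemma~\ref{psi}(2), we get $\xi=\hat\mu$ with $|\mu|\le s$.

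By Lemma~\ref{order}(3), $\Psi_\lambda(B(\hat\mu))=0$ when $|\mu|<|\lambda|\le L$. In particular, $B(\vac)$ is a model of $A_0$. Suppose that $M_s$ is a model satisfying (1). Applying $\bar\theta$ and Proposition~\ref{trunc}(1) shows that $M_s^\sharp$ is a model of $A_{s+1}$. Move its invisible summands into $A'$. What remains is a model $M_{s+1}$, and by the previous paragraph it has the required form.
\end{proof}

Put $\Psi=\bigoplus_{|\lambda|\le2r+1}\Psi_\lambda$ and $\cE(a,b)=\Psi\Hom(M_a,M_b)$. This is a finitely generated $R$-submodule of $\bigoplus_\lambda\Hom_K(V_a(\lambda),V_b(\lambda))$.

\begin{Prop}\label{act}
For objects at most $2r+1$, the spaces $\cE(a,b)$ are closed under composition and under adding a last strand, and $\cB(a,b)\subset\cE(a,b)$.
\end{Prop}
\begin{proof}
Let $g_s\colon M_{s+1}\to\bar\theta M_s\subset\theta M_s$ be the map from the construction. Then $\Psi(g_s)$ is the identity. If $M'\in\cS$ is supported in $\Sigma$, any morphism $M'\to\theta M_s$ lifts to $M_s^\sharp$. It therefore has the same image under $\Psi$ as some morphism $M'\to M_{s+1}$. Applied to $(\theta f)g_a$ and $(X-z/2)g_s$, this gives closure under adding a strand, and gives the dots. By adjunction, a morphism $M'\to\theta\bar\theta M_s$ lifts to $\theta M_s^\sharp$. So it has the same image under $\Psi$ as some morphism $M'\to M_{s+2}$.

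Put $G=(\theta g_s)g_{s+1}\colon M_{s+2}\to\theta\theta M_s$. For $P\in S[Z-z/2]$, Proposition~\ref{trunc}(2) gives a morphism $\kappa_P\colon M_{s+2}\to M_s$ which equals $\cap^1P(X_1)\pi(X_2)^{-1}G$ on $U$. On steps ending in $W_I\hat\lambda$, the element $\pi(X)$ is a unit of $S_\fP$. Hence $\Psi(\kappa_P)=\cap P(X_1)$. This gives the cap.

Next write $(\pi(Z)-\pi(-Z'))/(Z+Z')=\sum_lP_l(Z)P'_l(Z')$ with $P_l,P'_l\in S[Z-z/2]$, and consider
\[
f_1=\pi(X_1)\cup^1\colon M_s\to\theta\theta M_s,\qquad
f_2=T^1G+\sum_lP_l(X_1)\cup^1\kappa_{P'_l}\colon M_{s+2}\to\theta\theta M_s.
\]
On $U$ these equal $\cup$ and $TG$, where $\cup$ and $T$ are given by \eqref{ops} with the polynomial $\pi$. If $p=0$, project them to the summand $\theta\bar\theta M_s$.

If $p>0$, then $\Sigma$ is a box. A two-step path from $\Sigma$ to $U$ with middle vertex outside $\Sigma$ must therefore be $(\nu,-\e_{b_j},\e_{b_j})$. On this path both $\pi(X_1)$ and $G$ vanish, hence so do $f_1$ and $f_2$. Proposition~\ref{trunc}(3) now applies.

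In both cases we obtain morphisms to $\theta\bar\theta M_s$ inducing the operators $\cup$ and $T$ of Section~2. The first paragraph completes the proof.
\end{proof}

\section{Decomposition numbers over an arbitrary field}

\subsection{The isomorphism}
\begin{Theorem}\label{full}
If $a+b\le2r$, then $\cE(a,b)=\cB(a,b)$. In particular, $\cE(r,r)\otimes_R\kk\cong B_{k,r}(\eta\bu)$.
\end{Theorem}
\begin{proof}
Since $\cB(a,b)$ is free, it suffices to prove equality at each height one prime $\fp$ of $R$. We induct on $a+b$. Both sides vanish if $a+b$ is odd, and both equal $R$ if $a+b=0$. By Proposition~\ref{act}, bending the last strand identifies the statements for $(a,b)$ and $(a+1,b-1)$. So for $a+b=2m>0$ we may choose $a$ freely. Let $\mathcal C=\{\tilde u_j+i\mid1\le j\le k,\ |i|<2r\}$. Adding a box has content in $\mathcal C$, and removing one has content in $-\mathcal C$.

\emph{Case 1: $c+c'\notin\fp$ for all $c,c'\in\mathcal C$.} Because of the variable $z$, this includes $\fp=(p)$, even for $p=2$. Contents modulo $\fp$ separate the paths that only add boxes from all other paths. So the projection $P$ onto $\bigoplus_{|\lambda|<2m}V_{2m}(\lambda)$ is a polynomial in the shifted dots over $R_\fp$. By Lemma~\ref{basis}(2), $P=\sum g_ih_i$ with $h_i\in\cB(2m,2m-2)_\fp$ and $g_i\in\cB(2m-2,2m)_\fp$. For $f\in\cE(0,2m)_\fp$, induction gives
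\[
f=Pf=\textstyle\sum g_i(h_if)\in\cB(0,2m)_\fp .
\]

\emph{Case 2: $\fp=(c+c')$, where $c=\tilde u_j+i$ and $c'=\tilde u_{j'}+i'$.} Let $\fa\subset S$ be the preimage of $\fp$. Then $S/\fa$ has characteristic zero, and $\cE(a,b)_\fp=\Psi\Hom((M_a)_\fa,(M_b)_\fa)$. The walls of $W_\fa$ are those of $W_I$, together with the walls
\[
\nu_{j,h}+\nu_{j',h'}=m_j+i+m_{j'}+i' .
\]
The right side is positive if $p>0$, and zero if $p=0$. In both cases $\sigma$ lies on the smaller side. So going down an edge of $W_\fa$ strictly lowers the sum of the coordinates, unless the edge comes from $W_I$. We deduce, for $|\mu|\le L$:
\begin{equation}\label{down}
\text{if $B_\fa(\zeta)$ is visible and $\zeta<_\fa\hat\mu$, then $\zeta=\hat\kappa$ with $|\kappa|<|\mu|$.}
\end{equation}
Indeed, $\zeta\in\X^+$ lies between two elements of $U$. Hence $\zeta\in U$, and $\zeta=\hat\kappa$ for some $\kappa$ by Lemma~\ref{order}(2). Since $\zeta\notin W_I\hat\mu$, its coordinate sum is smaller.

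Let $|\kappa|=s\le m$. As $\Psi_\kappa(M_s)\ne0$, Proposition~\ref{Ms}(3) and \eqref{down} show that $B_\fa(\hat\kappa)$ is a summand of $(M_s)_\fa$.

Nonzero integers and nonzero differences of elements of $\mathcal C$ are units of $R_\fp$. By \eqref{ops}, the image of $\cB(m,m)_\fp$ in $\bigoplus_{|\lambda|=m}\End V_m(\lambda)$ is therefore a product of full matrix algebras over $R_\fp$. This is a maximal order, so $\cE(m,m)_\fp$ has the same image. It thus suffices to treat $f\in\End((M_m)_\fa)$ with $\Psi_\lambda(f)=0$ for all $|\lambda|=m$.

By Proposition~\ref{Ms}(3), we need only consider the matrix entries $f'\colon B_\fa(\hat\mu)\to B_\fa(\hat\mu')$ of $f$ with $|\mu|,|\mu'|\le m$. We claim that $\Psi(f')$ is the image of a sum of morphisms factoring through lattices $B_\fa(\hat\kappa)$ with $|\kappa|<m$. This is clear unless $|\mu|=|\mu'|=m$. If then $\mu\ne\mu'$, the component of $f'$ at $\hat\mu$ vanishes by \eqref{down}. If $\mu=\mu'$, that component is a scalar in $\fP S_\fa$, which we may subtract without changing $\Psi(f')$. By Lemma~\ref{lift}(2), $f'$ now factors through a sum of lattices $B_\fa(\zeta)$ with $\zeta<_\fa\hat\mu$. The claim follows from \eqref{down}.

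Hence $\Psi(f)\in\sum_{s<m}\cE(s,m)_\fp\,\cE(m,s)_\fp$, which lies in $\cB(m,m)_\fp$ by induction. The last assertion of the theorem follows from Lemma~\ref{basis}(1).
\end{proof}

\subsection{Admissible parameters}
\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Gamma_s$ be the set of $\mu$ for which $B(\hat\mu)$ is a summand of $M_s$. By Theorem~\ref{full}, $\Psi$ maps $\End M_r$ onto $\cB(r,r)$. For $\mu\in\Gamma_r$, let $e_\mu$ be the image of the projection onto one summand $B(\hat\mu)$. It is nonzero, because $\Psi_\mu(B(\hat\mu))\ne0$. Each ring $\End B(\hat\mu)$ is local with residue field $\kk$. So the simple $B_{k,r}(\eta\bu)$-modules are absolutely simple, and they can be indexed as $D(\mu)$, $\mu\in\Gamma_r$, with $\dim e_\mu D(\mu')=\delta_{\mu\mu'}$. By \eqref{cell} and Lemma~\ref{psi}(1),
\[
[C(\lambda):D(\mu)]=\rk_Re_\mu C_R(\lambda)=\dim_Ke_\mu V_r(\lambda)=\dim_K\Psi_\lambda(B(\hat\mu))=\pn_{\lambda,\mu}.
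\]
This number is $1$ for $\lambda=\mu$. By Lemma~\ref{order}(3), it vanishes unless $\lambda\preceq\mu$. Thus $D(\mu)$ has label $\mu$.

It remains to determine $\Gamma_s$ for $s\le r$. By Lemma~\ref{basis}(2), $e_\mu\in\mathcal J$ exactly when $|\mu|<s$. So the elements of $\Gamma_s$ of size $s$ form $\mathcal K_{k,s}$. If $|\mu|<s$, then $e_\mu$ is a sum of morphisms factoring through $s-2$, and $\mu\in\Gamma_{s-2}$ by locality. Conversely, for $s\ge3$ the relation $\cap_{s-1}\cup_{s-2}=1$ gives $\Gamma_{s-2}\subset\Gamma_s$. Finally, $\varnothing\in\Gamma_2$ if and only if some composite $0\to2\to0$ is a unit of $R$. This means that some $\omega_a$ is nonzero in $\kk$.
\end{proof}

\subsection{Arbitrary parameters}
\begin{proof}[Proof of Theorem~\ref{B}]
Let $f$ be the minimal polynomial of $x=x_1$ on $e_1$. From \eqref{rel},
\[
s_1x^ae_1=\Big((-x)^a+\sum_{i+j=a-1}(-x)^i(\omega_j-x^j)\Big)e_1 .
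\]
So $0=s_1f(x)e_1=P(x)e_1$, where $P$ has degree $d$ and leading coefficient $(-1)^d$. Hence $P=(-1)^df$. Let $f_{\rm odd}$ be the sum of the terms of $f$ of odd degree. Using $e_1x^af(x)e_1=0$ and putting $Z=-x$, this equality becomes
\[
f(Z)\Big(Z+\sum_a\omega_aZ^{-a}\Big)=f_{\rm odd}(Z)+(-1)^dZf(-Z).
\]
This is the integral form of \eqref{adm} for the roots of $f$. So our algebra maps onto $B_{d,r}((-1)^d\bu_d)$.

If $r\ge3$, then $f(x_1)e_2=e_2f(x_1)e_1e_2=0$. Given an upper vertex of a diagram with a cup, a permutation moves that vertex to position $1$ and places a cup at positions $1,2$ or $2,3$. Lower vertices are handled by the anti-involution fixing the generators. So in the proof of Lemma~\ref{span}, $d$ dots on any strand of such a diagram already give zero. Hence
\[
\dim\langle e_1\rangle\le d^r\big((2r-1)!!-r!\big).
\]
By Lemma~\ref{basis}, $\langle e_1\rangle$ therefore maps isomorphically onto the corresponding ideal at level $d$. This gives the fibre product.

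Every simple module of the fibre product is inflated from one of the factors. A Specht module at level $d$ inflates to a module with the same composition factors as the level $k$ Specht module of the same shape. The $d$-partitions of $r$ form an upper set for dominance. Hence the two labellings agree on the simple modules common to both factors. The formula now follows from Theorem~\ref{A} for $\bu$ and for $\bu_d$.
\end{proof}

\begin{rem}\label{sat}
Let $\kk=\mathbb C$. The saturation condition of \cite{RS2} concerns the set $\mathbf F_r$ of highest weights of the parabolic Verma factors of $M^{\fp}(\lambda_{\mathbf c})\otimes V^{\otimes r}$; in this remark $\fp$ is the parabolic subalgebra. It requires $\mathbf F_r$ to contain the highest weights of all composition factors of these modules. This can fail for the block sizes chosen there.

Take $k=r=2$, $u_1=u$ and $u_2=u+1$, with $2u\notin\Z$. The choices made in \cite[\S3.3 and \S4.1]{RS2} give $q_2\ge q_1+3$. The weight in $\mathbf F_2$ attached to $(\varnothing,(1,1))$ has $\rho$-shift
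\[
\big(u-\tfrac12,\dots,u+\tfrac12-q_1\ \big|\ u+\tfrac32,\ u+\tfrac12,\ u-\tfrac32,\dots,u+\tfrac32-q_2\big).
\]
The only entry of the first block that is absent from the second is $u-\frac12$. Exchanging it with the entries at most $u-\frac12-q_1$ gives the nonzero terms of Jantzen's sum. These terms lie in distinct $W_I$-orbits, so the parabolic Verma module is reducible \cite[Theorem~9.13]{Hum}. Any lower $\fp$-dominant weight in its block arises from such an exchange, which lowers the sum of the first $q_1$ coordinates by at least $q_1$. For $q_1>2$, no such weight lies in $\mathbf F_2$.
\end{rem}

\begin{thebibliography}{JMW}
\bibitem[AJS]{AJS} H.~H. Andersen, J.~C. Jantzen and W. Soergel, \emph{Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque \textbf{220} (1994).
\bibitem[AMR]{AMR} S. Ariki, A. Mathas and H. Rui, \emph{Cyclotomic Nazarov--Wenzl algebras}, Nagoya Math. J. \textbf{182} (2006), 47--134.
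\bibitem[BM]{BM} T. Braden and R. MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. \textbf{321} (2001), 533--551.
\bibitem[BSW]{BSW} J. Brundan, A. Savage and B. Webster, \emph{Brauer and iquantum categorification}, arXiv:2610.25922.
\bibitem[DT]{DT} S. Donkin and R. Tange, \emph{The Brauer algebra and the symplectic Schur algebra}, Math. Z. \textbf{265} (2010), 187--219.
\bibitem[EL]{EL} B. Elias and I. Losev, \emph{Modular representation theory in type A via Soergel bimodules}, arXiv:1701.00560.
\bibitem[ES]{ES} M. Ehrig and C. Stroppel, \emph{Koszul gradings on Brauer algebras}, Int. Math. Res. Not. (2016), 3970--4011.
\bibitem[F]{F} P. Fiebig, \emph{Sheaves on moment graphs and a generalization of Verma flags}, Adv. Math. \textbf{217} (2008), 683--712.
\bibitem[FW]{FW} P. Fiebig and G. Williamson, \emph{Parity sheaves, moment graphs and the $p$-smooth locus of Schubert varieties}, Ann. Inst. Fourier \textbf{64} (2014), 489--536.
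\bibitem[Go]{Go} F.~M. Goodman, \emph{Remarks on cyclotomic and degenerate cyclotomic BMW algebras}, J. Algebra \textbf{364} (2012), 13--37.
\bibitem[GR1]{GR1} M. Gao and H. Rui, \emph{Decomposition numbers of cyclotomic Brauer algebras over the complex field, I}, with an appendix by W. Xiao, arXiv:2502.00420.
\bibitem[GR2]{GR2} M. Gao and H. Rui, \emph{Cyclotomic Brauer categories and $\imath$-canonical bases}, arXiv:2612.42884.
\bibitem[GRS]{GRS} M. Gao, H. Rui and L. Song, \emph{Graded cyclotomic BMW algebras and the $\imath$-canonical basis at roots of unity}, arXiv:2612.48778.
\bibitem[Hum]{Hum} J.~E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. \textbf{94}, Amer. Math. Soc., 2008.
\bibitem[JMW]{JMW} D. Juteau, C. Mautner and G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.
\bibitem[LZ]{LZ} G.~I. Lehrer and R.~B. Zhang, \emph{The Brauer category and invariant theory}, J. Eur. Math. Soc. \textbf{17} (2015), 2311--2351.
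\bibitem[Na]{Na} M. Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra \textbf{182} (1996), 664--693.
\bibitem[RS1]{RS1} H. Rui and L. Song, \emph{Affine Brauer category and parabolic category $\mathcal O$ in types $B,C,D$}, Math. Z. \textbf{293} (2019), 503--550.
\bibitem[RS2]{RS2} H. Rui and L. Song, \emph{Decomposition numbers of the cyclotomic Brauer algebra over the complex field, II}, arXiv:2502.02081.
\bibitem[RW1]{RW1} S. Riche and G. Williamson, \emph{Tilting modules and the $p$-canonical basis}, Ast\'erisque \textbf{397} (2018).
\bibitem[RW2]{RW2} S. Riche and G. Williamson, \emph{Smith--Treumann theory and the linkage principle}, Publ. Math. IH\'ES \textbf{136} (2022), 225--292.
\end{thebibliography}
\end{document}
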